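\documentclass[a4paper,fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\textbf{On the outermost poles of rational solutions of the
Korteweg--de Vries hierarchy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Yablonskii--Vorob'ev polynomials of every member of the second
Painlev\'e hierarchy are shown to be, up to a sign, characteristic
polynomials of sparse nonnegative matrices. An explicit pole-free region
is obtained for all rational solutions of the Korteweg--de Vries hierarchy
that vanish at infinity. It is valid in every degree and asymptotically
sharp. For every member of the hierarchy, the distance from its boundary
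to the outermost pole is expressed through the first pole of the
tritronqu\'ee solution of the first Painlev\'e equation.
\end{abstract}

\section{Introduction}

We study the poles of rational solutions of the Korteweg--de Vries (KdV)
hierarchy
\begin{equation}\label{kdv}
u_t+\partial_xL_{N+1}[u]=0,\qquad N\ge1,
\end{equation}
where $\partial_xL_{j+1}=(\partial_x^3+4u\partial_x+2u_x)L_j$ and
$L_0=\frac12$, so that $L_1=u$, $L_2=u_{xx}+3u^2$. Kudryashov \cite{K}
observed that the Yablonskii--Vorob'ev polynomials $Q_n^{(N)}$ of the
second Painlev\'e hierarchy \cite{CM} give its solutions
\begin{equation}\label{self}
u_n^{(N)}=2\,\partial_x^2\ln Q_n^{(N)}(z),\qquad
z=x\,\big((2N+1)t\big)^{-1/(2N+1)},
\end{equation}
and that $w=(\ln Q_n^{(N)})'$ satisfies
\begin{equation}\label{ode}
(zw)'=\tfrac12L_{N+1}[2w'].
\end{equation}
The polynomials themselves are computed there by a recurrence in $n$.

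Let $\rho_n^{(N)}$ be the largest modulus of a root of $Q_n^{(N)}$. For
$N=1$, bounds of order $n^{2/3}$ are due to Kametaka \cite{Kam}. The
limiting triangle of roots was found by Buckingham and Miller \cite{BM1}
and by Bertola and Bothner \cite{BB}, and its corners were analysed in
\cite{BM2}. For general $N$, Balogh, Bertola and Bothner \cite{BBB} showed
that the roots divided by $n^{2N/(2N+1)}$ are asymptotically confined to a
compact region. They proposed as its outer vertices the points
\begin{equation}\label{corners}
z^{2N+1}=(-1)^N(2N+1)\Big(\frac{2N+1}{2N}\Big)^{2N}\binom{2N}{N},
\end{equation}
but noted that they could not conclude in general that these points lie on
its boundary.

Our purpose is to solve \eqref{ode} explicitly in the rational case, by
means of a weighted walk on a triangle (Section~2), and to locate the
outermost roots. We prove that for all $N\ge1$ and $n\ge1$
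\begin{equation}\label{main1}
\rho_n^{(N)}<R_n^{(N)}:=(2N+1)\left[\binom{2N}{N}
\Big(\frac{n(n+1)}{4N^2}\Big)^{N}\right]^{1/(2N+1)}
\end{equation}
(Section~3), and that for every fixed $N$, as $n\to\infty$,
\begin{equation}\label{main2}
\rho_n^{(N)}=R_n^{(N)}\Big(1-\big(c_Ns_0+o(1)\big)n^{-4/5}\Big),\qquad
c_N=\frac{2N}{\big(12(2N+1)^4\big)^{1/5}}
\end{equation}
(Section~4). Here $s_0\approx2.384$ is the least real pole of the real
tritronqu\'ee solution of
\begin{equation}\label{P1}
F''=6F^2+s,\qquad F(s)\sim-\sqrt{-s/6}\quad(s\to-\infty),
\end{equation}
see \cite{JK,AT}. It follows that, for every $N$, the points
\eqref{corners} are limits of rescaled roots and that no limit of rescaled
roots has larger modulus. Both results are proved with arbitrary higher
times, hence for all the Adler--Moser solutions (Section~5). The case
$N=1$ of \eqref{main2} rests on \cite{BM2}, and we use it to identify one
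universal constant.

\section{Matrices for the Yablonskii--Vorob'ev polynomials}

Put $D_k=k(k+1)/2$, $D=D_n$ and $d_k=D-D_k$. Let $\tau_n$ be the Schur
polynomial of the staircase partition $(n,n-1,\dots,1)$, written in the
power sums $p_1=x,p_2,p_3,\dots$ and normalized to be monic in $x$. It has
degree $D$ in $x$ and does not involve the even $p_j$. This is the
Adler--Moser polynomial \cite{AM}. By \cite[Theorem 1.1]{BBB},
\begin{equation}\label{QS}
Q_n^{(N)}(z)=\tau_n\quad\text{at}\quad p_1=z,\quad p_{2N+1}=-4^N,\quad
p_j=0\ \text{otherwise}.
\end{equation}
We use the parameters
\begin{equation}\label{mu}
\mu_j=(-1)^{j-1}2^{-j}\binom{2j}{j}p_{2j+1},\qquad j\ge1 .
\end{equation}

Consider functions on the triangle
$\Delta_n=\{(a,b)\in\mathbb Z^2:\ a,b\ge0,\ a+b<n\}$, which has $D$
points. They are extended by zero outside $\Delta_n$. We write $o=(0,0)$
and $k=a+b$, and define three $D\times D$ matrices by
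\begin{equation}\label{XYT}
\begin{aligned}
(Xf)(a,b)&=\frac{(a+1)f(a+1,b)+b\,d_k\,f(a,b-1)}{k+1},\\
(Yf)(a,b)&=\frac{f(a,b+1)-d_k\,f(a-1,b)}{k+1},\\
(Tf)(a,b)&=f(a-1,b+1).
\end{aligned}
\end{equation}
The entries of $X$ and $T$ are nonnegative.

\begin{theorem}\label{det}
Let $Z=X+\sum_{j\ge1}\mu_jT^j$. For every $n\ge1$,
\begin{equation}\label{detf}
\tau_n=\det(x-Z),\qquad
\partial_x\ln\tau_n=D\sum_{i\ge0}(Z^i)_{oo}\,x^{-i-1},
\end{equation}
the series converging for large $|x|$. In particular,
\begin{equation}\label{detQ}
Q_n^{(N)}(z)=\det\Big(z-(-1)^N\Big[X+2^N\binom{2N}{N}T^N\Big]\Big).
\end{equation}
\end{theorem}

The starting point of the proof is Wilson's determinant for
Calogero--Moser pairs \cite{W}. The staircase is known to correspond to
the $SL_2$-fixed pair \cite{BG}, which accounts for the shape of
$\Delta_n$. The additional step is a conjugation that replaces the powers
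of $Y$, whose entries have both signs, by powers of the shift $T$.

\begin{lemma}\label{comm}
Let $\Pi$ be the coordinate projection onto $o$. Then
\begin{equation}\label{rel}
[X,T]=Y,\qquad[Y,T]=0,\qquad[X,Y]=I-D\,\Pi,\qquad \Pi T=0 .
\end{equation}
\end{lemma}

\begin{proof}
The right sides of \eqref{XYT} vanish for $k=n$, because $d_n=0$, and
their numerators vanish for $a=-1$. Values at $b=-1$ occur only with a
zero coefficient. So the formulas may be composed freely. We get
\begin{align*}
(k+1)\,XTf&=(a+1)f(a,b+1)+b\,d_kf(a-1,b),\\
(k+1)\,TXf&=a\,f(a,b+1)+(b+1)d_kf(a-1,b),\\
(k+1)\,YTf&=(k+1)\,TYf=f(a-1,b+2)-d_kf(a-2,b+1).
\end{align*}
This gives the first two relations. In $XYf$ and $YXf$ the terms with
$f(a+1,b+1)$ coincide, and so do those with $f(a-1,b-1)$. For $k\ge1$ the
coefficients of $f(a,b)$ are, respectively,
\[
\frac1{k+1}\Big(\frac{b\,d_k}{k}-\frac{(a+1)d_{k+1}}{k+2}\Big),\qquad
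\frac1{k+1}\Big(\frac{(b+1)d_{k+1}}{k+2}-\frac{a\,d_k}{k}\Big).
\]
Their difference is $(d_k-d_{k+1})/(k+1)=1$. For $k=0$ the terms with
$d_k$ are absent, and the difference is $-d_1=1-D$. Finally, $(Tf)(o)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
Set $\tau=\det\big(\sum_{j\ge1}p_jY^{j-1}-X\big)$. We use the following
result of Wilson \cite{W}. If $[X,Y]-I$ has rank one, then $\tau$ is a KP
tau function in the times $p_j/j$. If in addition $(X,Y)$ is conjugate to
$(cX,c^{-1}Y)$ for every $c\ne0$, then $\tau$ is a constant multiple of a
Schur polynomial $s_\lambda$ with $|\lambda|=D$. (The sign conventions in
use differ by $p_j\mapsto-p_j$ or $p_j\mapsto(-1)^jp_j$, which do not
affect the statement.)

The rank condition holds by Lemma \ref{comm}. The matrix
$G_c=\operatorname{diag}(c^{a-b})$ satisfies
\begin{equation}\label{grade}
G_c^{-1}XG_c=cX,\qquad G_c^{-1}YG_c=c^{-1}Y,\qquad G_c^{-1}TG_c=c^{-2}T .
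\end{equation}
Hence $\tau$ is a multiple of some $s_\lambda$.

Let $\mathcal A$ be the commutative algebra generated by $Y$ and $T$. For
$l\ge1$ we have $\Pi Y^iT^l=\Pi T^lY^i=0$. Therefore \eqref{rel} gives
\[
[X,Y^rT^l]=r\,Y^{r-1}T^l+l\,Y^{r+1}T^{l-1}\in\mathcal A
\qquad(r\ge0,\ l\ge1).
\]
Modulo the span of these commutators,
$Y^{r+1}T^{l-1}\equiv-(r/l)\,Y^{r-1}T^l$. Iterating, we find
\[
Y^{2j}\equiv(-1)^j\frac{(2j-1)!!}{j!}\,T^j
=(-1)^j2^{-j}\binom{2j}{j}T^j,\qquad Y^{2j+1}\equiv0 .
\]
So there is $h\in\mathcal A$ with
\[
\sum_{j\ge2}p_jY^{j-1}=-\sum_{j\ge1}\mu_jT^j+[X,h].
\]
Since $[X,h]\in\mathcal A$ commutes with $h$, we have
$e^{-h}Xe^h=X+[X,h]$. Conjugation by $e^h$ fixes $\mathcal A$, and
therefore $\tau=\det(x-Z)$.

In particular, $\tau$ does not depend on the even $p_j$. By the
Murnaghan--Nakayama rule, $\lambda$ has no hook of even length, so it is a
staircase. As $|\lambda|=D$ and $\tau$ is monic in $x$, we obtain
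$\tau=\tau_n$.

Next, $[Z,Y]=I-D\Pi$, and $Z^i[Z,Y]=[Z,Z^iY]$ has zero trace. Hence
$\operatorname{tr}Z^i=D(Z^i)_{oo}$, which is the second formula in
\eqref{detf}.

For \eqref{QS}, the only nonzero parameter is
$\mu_N=(-1)^N2^N\binom{2N}{N}$. This gives \eqref{detQ} for even $N$. For
odd $N$ we also conjugate by $G_{-1}$.
\end{proof}

Thus the rational solution $w=(\ln Q_n^{(N)})'$ of \eqref{ode} is, up to
the factor $D$ and the sign in \eqref{detQ}, the generating function of
closed walks from $o$ in $\Delta_n$. Their steps are $(1,0)$, $(0,-1)$ and
$(-N,N)$, and they carry positive weights.

For example, let $N=2$ and $n=3$. The graph has two cycles,
\begin{gather*}
(0,0)\to(1,0)\to(2,0)\to(0,2)\to(0,1)\to(0,0),\\
(1,0)\to(2,0)\to(0,2)\to(0,1)\to(1,1)\to(1,0).
\end{gather*}
Their weights are $24\cdot5$ and $24\cdot1$. This gives
$Q_3^{(2)}=z(z^5-144)$, as tabulated in \cite{K}.

\section{Bounds for the roots}

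Fix $N$ and let $\mu=(\mu_1,\dots,\mu_N)\in\mathbb C^N\setminus\{0\}$, with
$\mu_j=0$ for $j>N$. Denote by $\rho_n(\mu)$ the spectral radius of
$Z_+=X+\sum_j|\mu_j|T^j$, and put
\begin{equation}\label{R}
R_n(\mu)=\min_{\sigma>0}\Big(\sqrt{D/\sigma}+\sum_{j=1}^N|\mu_j|\sigma^j\Big).
\end{equation}
The function in brackets is strictly convex in $\ln\sigma$ and tends to
infinity at both ends. So the minimum is attained at a single point.

\begin{theorem}\label{bound}
For every $n\ge1$, all roots $x$ of $\tau_n$ satisfy
\[
|x|\le\rho_n(\mu)<R_n(\mu).
\]
If all $\mu_j\ge0$, then $\rho_n(\mu)$ is itself a root.
\end{theorem}

\begin{proof}
The moduli of the entries of $Z$ are bounded by the entries of $Z_+$. So
the first inequality and the last assertion follow from Theorem \ref{det}
and the Perron--Frobenius theorem.

Let $\gamma_k=(1-D_k/D)^{1/2}$ for $k\le n$. Conjugation by the diagonal
matrix with entries $\sigma^{(b-a)/2}(d_1\cdots d_k)^{1/2}$ transforms
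$Z_+$ into
\begin{equation}\label{gauge}
\sqrt{D/\sigma}\;P+\sum_j|\mu_j|\sigma^jT^j,
\end{equation}
where
\[
(Pf)(a,b)=\frac{a+1}{k+1}\,\gamma_{k+1}f(a+1,b)
+\frac{b}{k+1}\,\gamma_kf(a,b-1).
\]
The row sums of $P$ are at most $\gamma_1<1$, and those of $T^j$ are at
most $1$. The spectral radius is at most the largest row sum. Taking the
minimizing $\sigma$ gives $\rho_n(\mu)<R_n(\mu)$.
\end{proof}

\begin{corollary}\label{perron}
Inequality \eqref{main1} holds for all $N$ and $n$. For $n>N$ the
polynomial $Q_n^{(N)}$ has exactly $2N+1$ roots of maximal modulus,
\[
(-1)^N\rho_n^{(N)}e^{2\pi il/(2N+1)},\qquad l=0,\dots,2N .
\]
These roots are simple, and $\rho_n^{(N)}$ increases strictly with $n$.
\end{corollary}

\begin{proof}
Here only $|\mu_N|=2^N\binom{2N}{N}$ is nonzero. At the minimum in
\eqref{R} we have $\sqrt{D/\sigma}=2N|\mu_N|\sigma^N$, and substitution
gives $R_n(\mu)=R_n^{(N)}$. By \eqref{detQ},
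$\rho_n(\mu)=\rho_n^{(N)}$.

For $n>N$ the graph of $Z_+$ is strongly connected. Indeed, steps $(0,-1)$
followed by steps $(1,0)$ lead from $(0,n-1)$ to any vertex, and from any
vertex to $(n-1,0)$. On the line $k=n-1$ the coordinate $a$ can be raised
by $1$ if $a<n-1$, and lowered by $N$ if $a\ge N$. These moves lead from
$a=n-1$ to $a=0$.

Each step changes $a-b$ by $1$ or by $-2N$. Hence the length of every
closed walk is divisible by $2N+1$. The walk through $o$, $(N,0)$ and
$(0,N)$ has length exactly $2N+1$. So $Z_+$ is irreducible of period
$2N+1$, and the Perron--Frobenius theorem gives the statement about the
roots. Finally, the matrix for $n$ is bounded entrywise by a proper
principal submatrix of the irreducible matrix for $n+1$. This gives the
strict increase.
\end{proof}

\section{Asymptotics of the largest root}

Let $\sigma$ be the minimizer in \eqref{R}, and define
\[
\pi_0=\frac{\sqrt{D/\sigma}}{R_n(\mu)},\qquad
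\pi_j=\frac{|\mu_j|\sigma^j}{R_n(\mu)},\qquad
v=\pi_0+4\sum_{j=1}^Nj^2\pi_j .
\]
The numbers $\pi_0,\dots,\pi_N$ sum to $1$. The condition for a minimum is
\begin{equation}\label{crit}
\pi_0=2\sum_{j=1}^Nj\pi_j .
\end{equation}
In particular, $2/3\le\pi_0\le v\le4N^2$.

\begin{theorem}\label{asym}
For fixed $N$, uniformly in $\mu\in\mathbb C^N\setminus\{0\}$, as
$n\to\infty$,
\begin{equation}\label{as}
\frac{\rho_n(\mu)}{R_n(\mu)}
=1-\big(s_0+o(1)\big)\Big(\frac{\pi_0^4v}{12}\Big)^{1/5}n^{-4/5}.
\end{equation}
\end{theorem}

For $Q_n^{(N)}$ we have $\pi_0=2N/(2N+1)$ and $v=2N$, so \eqref{as}
becomes \eqref{main2}.

In the proof, $\mu$ may depend on $n$ in any way, which yields the
uniformity. By \eqref{gauge}, the ratio $\lambda_n=\rho_n(\mu)/R_n(\mu)$ is
the spectral radius of
\[
K=\pi_0P+\sum_{j=1}^N\pi_jT^j .
\]
Define the time scale $m=m_n$ by
\begin{equation}\label{m}
\pi_0^2\sqrt v\;m^{5/2}=2D,\qquad\text{so that}\qquad
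m^{-1}\sim(\pi_0^4v)^{1/5}n^{-4/5}.
\end{equation}
We first show that $-m\ln\lambda_n$ tends to a constant $\Lambda$ that
depends neither on $N$ nor on $\mu$. Then we compute $\Lambda$ from the
case $N=1$.

\subsection{The walk and its limit}

Consider the following Markov chain $u_i=(a_i,b_i)$ on the quadrant
$a,b\ge0$. The steps receive independent types $j\in\{0,\dots,N\}$ with
probabilities $\pi_j$.
\begin{itemize}
\item A step of type $0$ goes to $(a+1,b)$ with probability $(a+1)/(k+1)$,
and to $(a,b-1)$ otherwise. It has weight $\gamma_{k+1}$ or $\gamma_k$,
respectively. We put $\gamma_k=0$ for $k>n$.
\item A step of type $j\ge1$ goes to $(a-j,b+j)$ with weight $1$. It kills
the chain if $a<j$.
\end{itemize}
If $W_i$ is the product of the first $i$ weights, then
\begin{equation}\label{FK}
(K^if)(u)=\E_u\big[W_i\,f(u_i);\ \text{alive at time }i\big],
\qquad u\in\Delta_n .
\end{equation}

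The difference $\xi_i=a_i-b_i$ is a random walk with independent
increments, equal to $1$ for type $0$ and to $-2j$ for type $j$. We
continue it after the chain is killed. Its increments have mean zero by
\eqref{crit}, and variance $v$. Put $S_i=D_{a_i+b_i}$, frozen when the
chain is killed. From a living state $(a,b)$,
\begin{equation}\label{drift}
\E[S_{i+1}-S_i\mid u_i]=\pi_0\Big(\xi_i+1+\frac b{k+1}\Big),\qquad
(S_{i+1}-S_i)^2\le4S_i+1 .
\end{equation}
We rescale the states by
\[
\zeta(a,b)=\Big(\frac{D_{a+b}}{\pi_0\sqrt v\,m^{3/2}},\
\frac{a-b}{\sqrt{vm}}\Big).
\]
The images of $\Delta_n$ become dense in the half-plane $\zeta_1>0$ as
$n\to\infty$. We write $|\zeta|=\max(|\zeta_1|,|\zeta_2|)$.

The limit process is integrated Brownian motion. For a starting point
$\zeta$ with $\zeta_1\ge0$ and a standard Brownian motion $B$, put
\[
V_r=\zeta_2+B_r,\qquad I_r=\zeta_1+\int_0^rV_{r'}\,dr',
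\]
\[
H^+_\theta f(\zeta)=\E\Big[e^{-\int_0^\theta I_r\,dr}f(I_\theta,V_\theta);\
I_r\ge0\ \text{on }[0,\theta]\Big].
\]
Define $H_\theta^-$ in the same way, with the condition $I_r>0$. Both
families are semigroups.

\begin{lemma}\label{conv}
Fix $\theta>0$, and let $u^{(n)}\in\Delta_n$.

(i) If $\zeta(u^{(n)})\to\zeta$, then for every open set
$U\subset\mathbb R^2$
\begin{gather*}
\limsup\,(K^{\lfloor m\theta\rfloor}1)(u^{(n)})\le H_\theta^+1(\zeta),\\
\liminf\,\big(K^{\lfloor m\theta\rfloor}(\one_U\circ\zeta)\big)(u^{(n)})
\ge H_\theta^-\one_U(\zeta).
\end{gather*}

(ii) If $|\zeta(u^{(n)})|\to\infty$, then
$(K^{\lfloor m\theta\rfloor}1)(u^{(n)})\to0$.
\end{lemma}

\begin{proof}
Put $\nu=\max(1,|\zeta(u^{(n)})|)$. The constants $C$ below depend only on
$N$ and $\theta$. For $i\le m\theta$ we have $\E|\xi_i|\le C\nu m^{1/2}$.
Hence $\E S_i\le C\nu m^{3/2}$ by \eqref{drift}. The martingale part of
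$S$ therefore has variance at most $C\nu m^{5/2}$. By Doob's inequality,
\begin{equation}\label{doob}
\max_{i\le m\theta,\ \text{alive}}\Big|S_i-S_0-\pi_0\sum_{l<i}\xi_l\Big|
=O(\nu^{1/2}m^{5/4})=o(\nu m^{3/2})
\end{equation}
in probability. Also, the number of steps of type $0$ up to time $i$ is
$\pi_0i+o(m)$, uniformly for $i\le m\theta$, in probability.

(i) The increments of $\xi$ are uniformly bounded, so Donsker's theorem
applies. By \eqref{doob} and the Skorokhod representation, we may assume
that $\zeta(u_{\lfloor mr\rfloor})\to(I_r,V_r)$ almost surely, uniformly
for those $r\le\theta$ at which the chain is alive.

If $I$ takes a negative value, the chain is killed for all large $n$,
because $S_i\ge0$. If $I>0$ on $[0,\theta]$, then $a_i+b_i$ is of order
$m^{3/4}$ while the chain lives, whereas $\xi_i=O(m^{1/2})$. Thus $a_i>N$,
and the chain survives.

On survival, $S_i=O(m^{3/2})=o(D)$. Therefore, by \eqref{m},
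\[
-\ln W_{\lfloor m\theta\rfloor}
=\frac{1}{2D}\sum_{\text{steps of type }0}S_i+o(1)
=\int_0^\theta I_r\,dr+o(1).
\]
Both inequalities now follow from \eqref{FK} and Fatou's lemma, since
$0\le W_i\le1$.

(ii) Along a subsequence, $\zeta(u^{(n)})/\nu\to(\alpha,\beta)\ne(0,0)$.
By \eqref{doob}, the first coordinate of
$\zeta(u_{\lfloor mr\rfloor})/\nu$ tends to $\alpha+\beta r$, uniformly
while the chain lives, in probability. If this line is negative somewhere
on $[0,\theta]$, the probability of survival tends to zero. Otherwise its
integral $J$ over $[0,\theta]$ is positive. Since
$\gamma_k\le e^{-D_k/(2D)}$ for all $k$, on survival we have
$W_{\lfloor m\theta\rfloor}\le e^{-\nu(J+o(1))}\to0$ in probability.
\end{proof}

\subsection{The universal rate}

Put $g(\theta)=\sup_\zeta H_\theta^+1(\zeta)$. This function is
submultiplicative and at most $1$. Hence the limit
\[
\Lambda=-\lim_{\theta\to\infty}\theta^{-1}\ln g(\theta)\in[0,\infty]
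\]
exists, and $g(\theta)\ge e^{-\Lambda\theta}$.

\begin{lemma}\label{return}
The constant $\Lambda$ is finite. For each $\varepsilon\in(0,1)$ there are
$\theta>0$ and an open square $U$, with closure in $\{\zeta_1>0\}$, such
that
\begin{equation}\label{ret}
\inf_{\zeta\in\overline U}H^-_\theta\one_U(\zeta)
>e^{-(\Lambda+4\varepsilon)\theta}.
\end{equation}
\end{lemma}

\begin{proof}
We need two facts about the time interval $[0,1]$.

First, for each compact rectangle $\mathcal C\subset\{\zeta_1>0\}$ there is
$c>0$ such that
\begin{equation}\label{minor}
H_1^-\one_U(\zeta)\ge c\cdot\operatorname{area}(U)
\qquad(\zeta\in\mathcal C,\ U\subset\mathcal C\ \text{Borel}).
\end{equation}
Indeed, $(I_1,V_1)$ has a nondegenerate Gaussian density, which is bounded
below when the start and the end lie in $\mathcal C$. Given the end point,
$I$ is the cubic polynomial $\psi$ with the prescribed values and slopes at
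$0$ and $1$, plus a centred Gaussian bridge $\chi$. The law of $\chi$ does
not depend on these data. Choose a function $\varphi\ge2c_1>0$ with the
same values and slopes as $\psi$, where $c_1$ and a bound for
$\|\varphi\|_{C^2}$ depend only on $\mathcal C$. By the Cameron--Martin
formula and the symmetry of $\chi$, the conditional probability that
$\|I-\varphi\|_\infty<c_1$ is at least
\[
\exp\Big(-\tfrac12\|\varphi''-\psi''\|_{L^2}^2\Big)\,
\mathbb P(\|\chi\|_\infty<c_1),
\]
and this is bounded below. On that event $I$ is positive and bounded. This
proves \eqref{minor}. Iterating it with $U=\mathcal C$ shows that
$\Lambda<\infty$.

Second,
\begin{equation}\label{tails}
\lim_{|\zeta|\to\infty}H_1^+1(\zeta)=0,\qquad
\lim_{L\to\infty}\sup_\zeta H_1^+\one_{\{|\cdot|>L\}}(\zeta)=0 .
\end{equation}
The first limit holds because $I/|\zeta|$ is close to a nonzero linear
function, as in Lemma \ref{conv}(ii). The second follows from the first
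when $|\zeta|$ is large, and from Gaussian tails when $|\zeta|$ is bounded.

Let $c_0=e^{-\Lambda-1}$. By the definition of $\Lambda$, there are
arbitrarily large integers $l$ with $g(l)\ge c_0g(l-1)$. For such an $l$,
choose $\zeta^l$ with $H_l^+1(\zeta^l)\ge g(l)/2$. Since
$H_l^+1\le g(l-1)H_1^+1$, we have $H_1^+1(\zeta^l)\ge c_0/2$. By
\eqref{tails} there is $L$, independent of $l$, such that
$|\zeta^l|\le L$ and
\[
H_l^+\one_{\{|\cdot|>L\}}(\zeta^l)\le\tfrac14c_0\,g(l-1)\le\tfrac14g(l).
\]
Consequently,
\begin{equation}\label{quarter}
H_l^+\one_{\{|\cdot|\le L\}}(\zeta^l)\ge\tfrac14g(l)\ge\tfrac14e^{-\Lambda l}.
\end{equation}

Let $U$ be the open square with centre $\zeta^l+(2\varepsilon,0)$ and
half-side $\varepsilon/(l+1)$. It lies in
$\mathcal C=[\varepsilon,L+3]\times[-L-1,L+1]$. Keep the Brownian path
fixed and move the start from $\zeta^l$ to any $\zeta\in\overline U$. On
$[0,l]$ this raises $I$ by an amount between $\varepsilon$ and
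$3\varepsilon$, and changes $V$ by at most $\varepsilon$. So
\eqref{quarter} gives
\[
H_l^-\one_{\mathcal C}(\zeta)\ge\tfrac14e^{-(\Lambda+3\varepsilon)l}.
\]
Together with \eqref{minor}, this yields
\[
H_{l+1}^-\one_U(\zeta)\ge\frac{c\,\varepsilon^2}{(l+1)^2}\,
e^{-(\Lambda+3\varepsilon)l}\qquad(\zeta\in\overline U),
\]
where $c$ does not depend on $l$. For large $l$ this is \eqref{ret} with
$\theta=l+1$.
\end{proof}

\begin{lemma}\label{univ}
We have $-m\ln\lambda_n\to\Lambda$.
\end{lemma}

\begin{proof}
For every $i$, $\lambda_n^i\le\max_u(K^i1)(u)$. Take
$i=\lfloor m\theta\rfloor$ and apply Lemma \ref{conv} to subsequences of
maximizing points. This gives
$\limsup\lambda_n^{\lfloor m\theta\rfloor}\le g(\theta)$. Letting
$\theta\to\infty$, we obtain $\liminf(-m\ln\lambda_n)\ge\Lambda$.

Now take $\theta$ and $U$ from Lemma \ref{return}, and let
$f_n=\one_U\circ\zeta$. For large $n$ this is a nonzero function on
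$\Delta_n$. By Lemma \ref{conv}(i) and the compactness of $\overline U$,
for all large $n$
\[
K^{\lfloor m\theta\rfloor}f_n\ge e^{-(\Lambda+4\varepsilon)\theta}f_n
\quad\text{on }\Delta_n .
\]
Since $K$ is nonnegative, it follows that
$\lambda_n^{\lfloor m\theta\rfloor}\ge e^{-(\Lambda+4\varepsilon)\theta}$.
Hence $\limsup(-m\ln\lambda_n)\le\Lambda+4\varepsilon$, where
$\varepsilon$ is arbitrarily small.
\end{proof}

\subsection{The value of the constant}

By Lemma \ref{univ} and \eqref{m},
\begin{equation}\label{withL}
\lambda_n=1-\big(\Lambda+o(1)\big)(\pi_0^4v)^{1/5}n^{-4/5}.
\end{equation}
To finish the proof of Theorem \ref{asym}, it remains to show that
$12^{1/5}\Lambda=s_0$.

Take $N=1$. The function $y_n=(\ln Q^{(1)}_{n-1}/Q^{(1)}_n)'$ is the
rational solution of $y''=2y^3+zy+n$. Introduce a variable $s$ by
\begin{equation}\label{svar}
z=-\Big(\frac{27}{2}\Big)^{1/3}\Big(n-\frac12\Big)^{2/3}
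\Big(1-\frac{2^{3/5}}{3}\,s\,n^{-4/5}\Big).
\end{equation}
In this normalization, the corner theorem of Buckingham and Miller
\cite{BM2} states that
\begin{equation}\label{BMth}
(n/4)^{1/15}\big(y_n(z)-(n/4)^{1/3}\big)\longrightarrow F(s)
\end{equation}
uniformly on compact sets of the complex $s$-plane that contain no pole of
the tritronqu\'ee solution $F$ of \eqref{P1}.

By Corollary \ref{perron}, the point $z=-\rho_n^{(1)}$ is a pole of $y_n$,
and no pole has larger modulus. Let $s_n$ be its $s$-coordinate. For $N=1$
we have
\[
(\pi_0^4v)^{1/5}=2\cdot3^{-4/5},\qquad
R_n^{(1)}=(27/2)^{1/3}n^{2/3}\big(1+O(1/n)\big).
\]
Comparing \eqref{withL} with \eqref{svar}, we get
$s_n\to s_*:=12^{1/5}\Lambda$.

If $F$ were regular at $s_*$, then by \eqref{BMth} the function $y_n$ would
have no poles near $s_*$ for large $n$. So $s_*$ is a real pole of $F$, and
$s_*\ge s_0$.

Conversely, apply \eqref{BMth} on a circle of small radius $\varepsilon$
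about $s_0$. The limit has a pole inside this circle, so $y_n$ has a pole
there for large $n$. The modulus of this pole in the $z$-plane is at most
$\rho_n^{(1)}$. By \eqref{svar}, $s_n\le s_0+\varepsilon$. Hence $s_*=s_0$,
and Theorem \ref{asym} is proved. \qed

\section{Rational solutions of the Korteweg--de Vries hierarchy}

The special polynomials $P_n^{(N)}(x,t)$ of \cite{K} are the homogeneous
forms of $Q_n^{(N)}$. Theorem \ref{det} gives them for all $N$ and $n$:
\begin{equation}\label{P}
P_n^{(N)}(x,t)=\det\Big(x-X-(-2)^N(2N+1)\binom{2N}{N}\,t\,T^N\Big).
\end{equation}
By Corollary \ref{perron}, for $t\ne0$ the solution \eqref{self} has no
poles in the region
\begin{equation}\label{region}
|x|\ge R_n^{(N)}\big((2N+1)|t|\big)^{1/(2N+1)} .
\end{equation}
For $t>0$ and $n>N$, it has exactly one real pole of maximal modulus,
\[
x=(-1)^N\rho_n^{(N)}\big((2N+1)t\big)^{1/(2N+1)} .
\]
This pole comes from a simple root of $P_n^{(N)}$, and its position for
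large $n$ is given by \eqref{main2}. Table \ref{tab} lists the data for
the KdV equations of orders three, five and seven.

\begin{table}[h]
\centering
\caption{The first three members, with $Q_n^{(N)}=\det(z-Z)$}\label{tab}
\medskip
\begin{tabular}{cccc}
\hline\\[-2ex]
$N$ & $Z$ & $R_n^{(N)}$ & $c_N$\\[0.5ex]
\hline\\[-2ex]
$1$ & $X-4T$ & $3\,\big(n(n+1)/2\big)^{1/3}$ & $2\cdot972^{-1/5}$\\[0.7ex]
$2$ & $X+24T^2$ & $5\,\big(3n^2(n+1)^2/128\big)^{1/5}$
 & $4\cdot7500^{-1/5}$\\[0.7ex]
$3$ & $X-160T^3$ & $7\,\big(5n^3(n+1)^3/11664\big)^{1/7}$
 & $6\cdot28812^{-1/5}$\\[0.7ex]
\hline
\end{tabular}
\end{table}

The results are not limited to self-similar solutions. Up to a translation
in $x$, the nonzero rational solutions of the hierarchy that vanish at
infinity are $u=2\partial_x^2\ln\tau_n$ \cite{AMM,AM}. Under the flow
\eqref{kdv} the parameter $p_{2N+1}$ changes by $-4^N(2N+1)t$, and the
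other parameters are constant. By Theorem \ref{bound}, such a solution is
regular at $x$ whenever
\begin{equation}\label{general}
|x|\ge\sqrt{\frac{n(n+1)}{2\sigma}}
+\sum_{j\ge1}\binom{2j}{j}\Big(\frac\sigma2\Big)^j|p_{2j+1}|
\qquad\text{for some }\sigma>0 .
\end{equation}
Suppose that only $p_3,\dots,p_{2N+1}$ are present, that they are not all
zero, and that $(-1)^{j-1}p_{2j+1}\ge0$. Then Theorem \ref{asym} shows that
the boundary of the region \eqref{general} is approached by a real pole, at
the relative distance $(s_0+o(1))(\pi_0^4v/12)^{1/5}n^{-4/5}$, uniformly in
these parameters. Hence the condition \eqref{general} is asymptotically
optimal among conditions on the moduli of the times.

These statements concern the outermost roots only. They do not determine
the edges of the limiting regions of \cite{BBB}, and they do not settle the
conjecture of \cite{CM} that all nonzero roots of $Q_n^{(N)}$ are simple.

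\end{document}
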